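\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SSB}{\mathbb{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\Norm}[1]{\Big\Vert #1\Big\Vert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A splitting theorem for subsymmetric sequences]{A splitting theorem for subsymmetric basic sequences with applications to the number of subsymmetric bases}
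\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B15, 46B20, 46B45}
\keywords{Subsymmetric basis, symmetric basis, seed, complemented basic sequence, uniformly convex space}

\begin{abstract}
We sharpen the dichotomy of Albiac, Ansorena, Dilworth and Kutzarova to a description up to equivalence. In a quasi-Banach space with a subsymmetric basis, every subsymmetric basic sequence is equivalent to the sum of a sequence generated by a bounded seed and a uniformly null sequence. A complemented one is equivalent to the basis or to a complemented uniformly null sequence. Two counterexamples show that the natural stronger statements are false. As an application we determine all possible numbers of symmetric and of non-symmetric subsymmetric bases of a Banach space: each can be prescribed freely in $\{0,1,2,\dots,\aleph_0,2^{\aleph_0}\}$, even among uniformly convex spaces. This answers a question of Kutzarova, Manoussakis and Pelczar-Barwacz.
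\end{abstract}

\maketitle

\section{Introduction and background}

\noindent A basic sequence is \emph{symmetric} if it is equivalent to all its permutations, and \emph{subsymmetric} if it is unconditional and equivalent to all its subsequences. Symmetry implies subsymmetry, and Garling \cite{Garling} showed that the converse fails. Given a space with a basis of this kind, one would like to describe its subsymmetric basic sequences and to count those which are bases of the whole space.

For Lorentz sequence spaces, Altshuler, Casazza and Lin \cite{ACL} approached the first task by separating the large coefficients of a block basic sequence from the small ones. The same idea occurs for spreading models in \cite{BL}. Without symmetry, the relative position of the large coefficients matters. Albiac, Ansorena, Dilworth and Kutzarova recorded it by means of \emph{seeds}, whose definition we recall in Section~\ref{sec:seeds}. Their main result \cite[Theorem 2.13]{AADK} says that a subsymmetric basic sequence in a quasi-Banach space with a subsymmetric basis either is equivalent to a sequence generated by a convergent seed, or dominates a semi-normalized uniformly null block basic sequence.

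The second alternative is only a lower estimate. It carries no information if, for instance, the uniformly null sequence spans $c_0$. This suggests the following question.

\begin{problem}\label{prob:1}
Can ``dominates'' be replaced by ``is equivalent to'' in this dichotomy? If not, is every subsymmetric basic sequence equivalent to a sum of two subsymmetric sequences, one of each kind?
\end{problem}

As for the second task, Read \cite{Read} built a space with exactly two symmetric bases up to equivalence, and his method also gives any finite or countable number of them. Garling sequence spaces have a unique subsymmetric basis, and it is not symmetric \cite{AAW,AADK}. More recently, Casazza, Dilworth, Kutzarova and Motakis \cite{CDKM} found a space with a unique subsymmetric basic \emph{sequence} which is not symmetric, thereby solving \cite[Problem 1.1]{AADK}. Further examples appear in \cite{DKSS}. To our knowledge the next problem has remained open.

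\begin{problem}[{\cite[Question 2]{KMP}, \cite[Problem 1.2]{AADK}}]\label{prob:2}
Can a Banach space have exactly two subsymmetric bases up to equivalence, with one of them, or both, failing to be symmetric?
\end{problem}

In Section~\ref{sec:split} we replace the dichotomy by a two-sided estimate. Every subsymmetric basic sequence is equivalent to the sum of a sequence generated by a bounded seed and a uniformly null sequence (Theorem~\ref{thm:split}). This part refines the compactness argument of \cite{AADK}. For complemented sequences we prove more than Problem~\ref{prob:1} asks: such a sequence is equivalent to the basis itself or to a complemented uniformly null sequence (Theorem~\ref{thm:compl}).

Section~\ref{sec:opt} shows that in general both questions in Problem~\ref{prob:1} have a negative answer, even for symmetric sequences in superreflexive spaces with a symmetric basis (Theorem~\ref{thm:exA}). Nor can bounded seeds be replaced by convergent ones in the splitting theorem (Theorem~\ref{thm:exB}).

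In Section~\ref{sec:count} we use the lemma behind Theorem~\ref{thm:compl} to solve Problem~\ref{prob:2}. We determine all possible numbers of symmetric and non-symmetric subsymmetric bases, and we realize every nonempty countable partial order as the domination order of the subsymmetric bases of a uniformly convex space (Theorem~\ref{thm:real} and Corollary~\ref{cor:count}).

Our examples use the technique of Davis \cite{Davis}, Figiel and Johnson \cite{FJ}, and Altshuler \cite{Alt}, in which a sequence of norms acting at widely separated scales is fed into an outer lattice norm. The idea of making several bases reproduce one another goes back to Read.

Our terminology follows \cite{AK,LT}. A quasi-Banach space with an unconditional basis $(e_j)$ is regarded as a space of sequences with a lattice $p$-norm for some $0<p\le1$. If the basis is subsymmetric we also assume, after renorming, that it is normalized and isometrically equivalent to its subsequences (see \cite[Section 2]{AADK}). We write $S_A$ for the coordinate projection on $A\subseteq\NN$, $(x_j^*)$ for the non-increasing rearrangement of $|x|$, and $\one_n=e_1+\dots+e_n$. A \emph{right-shift} of $\sum a_je_j$ is a vector $\sum a_je_{\phi(j)}$ with $\phi\colon\NN\to\NN$ increasing.

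Finitely supported vectors $x_1,x_2,\dots$ are \emph{successive} if $\supp x_j$ precedes $\supp x_k$ whenever $j<k$. If they are also nonzero, they form a block basic sequence. They are \emph{uniformly null} if $\norm{x_k}_\infty\to0$. By $(x_k)\oplus(y_k)$ we mean the sequence $((x_k,y_k))_k$ in the square of the space. A basic sequence is \emph{complemented} if its closed linear span is. The letter $a$ stands for an arbitrary element of $c_{00}$, and the constants in $\lesssim$ and $\approx$ do not depend on it. The examples are built over the real field.

\section{A splitting theorem for subsymmetric basic sequences}\label{sec:split}

\noindent In this section $\SSB$ is a quasi-Banach space with a subsymmetric basis $(e_j)$, and $\Phi(n)=\norm{\one_n}$. Either $\Phi(n)\to\infty$, or $(e_j)$ and all its semi-normalized block basic sequences are equivalent to the unit vector basis of $c_0$. We will use the following form of \cite[Proposition 2.3]{AADK}, which is what the proof given there establishes.

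\begin{lemma}\label{lem:block}
Let $(b_k)$ be a subsymmetric basic sequence in a quasi-Banach space with a basis. There are $r_1<r_2<\cdots$ and a block basic sequence $(x_k)$ equivalent to $(b_k)$ such that $\norm{x_k-(b_{r_{2k}}-b_{r_{2k-1}})}\to0$.
\end{lemma}

\subsection{Basic sequences generated by a bounded seed}\label{sec:seeds}
A \emph{seed} \cite{AADK} is a pair $(f,\eta)$, where $f=(f_j)$ is a sequence of scalars and $\eta$ is a \emph{positioning}. A positioning amounts to a linear order on $\NN$, encoded in \cite{AADK} by listing the rank of each $n$ within $\{1,\dots,n\}$. Let $\pi_n(j)$ be the rank of $j$ within $\{1,\dots,n\}$ for this order. For $0\le m\le n$ put
\[
u_{m,n}=\sum_{j=1}^m f_je_{\pi_n(j)},\qquad u_n=u_{n,n},\qquad E_m=\sup_{n\ge m}\norm{u_n-u_{m,n}}.
\]
Then $u_{m,n}$ is a right-shift of $u_m$, and $(E_m)$ is non-increasing. We call the seed \emph{bounded} if $E_0<\infty$, and \emph{convergent} if $E_\infty:=\lim_mE_m=0$.

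A sequence of successive vectors $(v_k)$ is \emph{generated} by the seed if $v_k$ is a right-shift of $u_{n_k}$ for some unbounded sequence $(n_k)$. We allow $f=0$. For a bounded seed define
\[
\norm{a}_{f,\eta}=\sup_n\Norm{\sum_ka_ku_n^{(k)}},
\]
where $u_n^{(1)},u_n^{(2)},\dots$ are successive right-shifts of $u_n$. The quantity under the supremum is non-decreasing in $n$. If $f\ne0$, then $\norm{\cdot}_{f,\eta}$ is a subsymmetric quasi-norm on $c_{00}$. Every sequence generated by the seed satisfies
\begin{equation}\label{eq:seedupper}
\Norm{\sum a_kv_k}\le\norm{a}_{f,\eta}.
\end{equation}

Recall that $\SSB$ satisfies a \emph{lower $q$-estimate} if there is $C$ such that $\sum\norm{x_k}^q\le C\norm{\sum x_k}^q$ for all finite disjointly supported families. If $\SSB$ is a Banach space, this holds for some $q<\infty$ exactly when $\SSB$ has finite cotype.

\begin{lemma}\label{lem:conv}
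Let $(f,\eta)$ be a bounded seed with $f_1\neq0$.
\begin{enumerate}
\item If $\SSB$ satisfies a lower $q$-estimate for some $q<\infty$, then the seed is convergent.
\item (Cf.\ \cite[Lemma 2.9]{AADK}.) If $\sum_kE_{n_k}^p<\infty$, then $\norm{\sum a_kv_k}\approx\norm{a}_{f,\eta}$. In particular, $(v_k)$ is subsymmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $E_\infty>\delta>0$. Choose $m_1<m_2<\cdots$ with $\norm{u_{m_{r+1}}-u_{m_r,m_{r+1}}}>\delta$. For $n=m_{s+1}$, the vectors $u_{m_{r+1},n}-u_{m_r,n}$, $1\le r\le s$, are disjoint pieces of $u_n$ of norm greater than $\delta$. Thus $s\delta^q\le CE_0^q$ for all $s$, which is absurd.

(b) For large $n$, write $u_n=u_{n_k,n}+(u_n-u_{n_k,n})$ in the $k$th copy of $u_n$. This gives
\[
\norm{a}_{f,\eta}^p\le\Norm{\sum a_kv_k}^p+\norm{a}_\infty^p\sum_kE_{n_k}^p.
\]
Now use $|f_1|\norm{a}_\infty\le\norm{\sum a_kv_k}$ and \eqref{eq:seedupper}.
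\end{proof}

\subsection{The splitting theorem}

\begin{theorem}\label{thm:split}
Let $\BB=(b_k)$ be a subsymmetric basic sequence in $\SSB$. There are
\begin{itemize}
\item a bounded seed $(f,\eta)$ with $f$ non-negative, non-increasing and null, and a sequence $(v_k)$ generated by it, and
\item a sequence $(y_k)$ which is either identically zero or a semi-normalized uniformly null block basic sequence,
\end{itemize}
such that $\BB$ is equivalent to $(v_k)\oplus(y_k)$. More precisely,
\begin{equation}\label{eq:split}
\Norm{\sum a_kb_k}\approx\Norm{\sum a_kv_k}+\Norm{\sum a_ky_k}\approx\norm{a}_{f,\eta}+\Norm{\sum a_ky_k}.
\end{equation}
If $\SSB$ satisfies a lower $q$-estimate for some $q<\infty$, then the seed is convergent, and $(v_k)$ can be taken subsymmetric unless $f=0$.
\end{theorem}

\begin{proof}
If $\Phi$ is bounded, take $f=(1,0,0,\dots)$ and $y_k=0$. Assume that $\Phi(n)\to\infty$. By Lemma~\ref{lem:block}, $\BB$ is equivalent to a block basic sequence $(x_k)$, and we may suppose that $x_k\ge0$ and $0<c\le\norm{x_k}\le1$. Since $\BB$ is subsymmetric, we are free to pass to subsequences.

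Let $\rho_k$ be a permutation of $\NN$ for which $c_{k,j}:=x_k(\rho_k(j))$ is non-increasing in $j$. Then $c_{k,j}\le1/\Phi(j)$. By a diagonal argument we may assume that $f_j=\lim_kc_{k,j}$ exists for every $j$, and that each relation $\rho_k(i)<\rho_k(j)$ either holds for all large $k$ or fails for all large $k$. The relations that eventually hold define a linear order $\eta$ on $\NN$. Put
\[
G_{k,n}=\sum_{j\le n}c_{k,j}e_{\rho_k(j)},\qquad w_{k,n}=\sum_{j\le n}f_je_{\rho_k(j)}.
\]
For fixed $n$ and large $k$, the vector $w_{k,n}$ is a right-shift of $u_n$ supported in $\supp x_k$. Moreover $\norm{w_{k,n}-G_{k,n}}\to0$ as $k\to\infty$. Hence $\norm{u_n}\le1$, and the seed is bounded.

Choose $k_1<k_2<\cdots$ growing so fast that $v_n:=w_{k_n,n}$ is such a right-shift and $\sum_n\norm{v_n-G_{k_n,n}}^p\le c^p/4$. Let $y_n=x_{k_n}-G_{k_n,n}$. This vector is disjoint from $v_n$, and $\norm{y_n}_\infty\le1/\Phi(n)$. Along a subsequence, either $\inf\norm{y_n}>0$ or $\sum\norm{y_n}^p\le c^p/4$. In the second case we replace every $y_n$ by $0$.

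After relabelling, $v_k$ is a right-shift of $u_{n_k}$ with $n_k\ge k$, and $\sum_k\norm{x_k-v_k-y_k}^p\le c^p/2$. Since $c\norm{a}_\infty\le\norm{\sum a_kx_k}$,
\[
\Norm{\sum a_k(x_k-v_k-y_k)}^p\le\frac12\Norm{\sum a_kx_k}^p.
\]
So $(x_k)$ is equivalent to $(v_k+y_k)$, and the first equivalence in \eqref{eq:split} follows from disjointness. The second follows from \eqref{eq:seedupper} and from the estimate, uniform in $n$,
\[
\Norm{\sum a_ku_n^{(k)}}\le\Norm{\sum a_kv_{k+n}}\lesssim\Norm{\sum a_kb_{k+n}}\approx\Norm{\sum a_kb_k}.
\]
For the last assertion, apply Lemma~\ref{lem:conv} and pass to a further subsequence.
\end{proof}

\begin{remark}
Theorem~\ref{thm:split} contains the dichotomy of \cite{AADK}. If $y_k\ne0$, then $\BB$ dominates $(y_k)$. If $y_k=0$ and $E_\infty=0$, then $\BB$ is equivalent to a sequence generated by a convergent seed. If $E_\infty>0$, there are $k_1<k_2<\cdots$ such that deleting the $m$ largest coefficients of $v_{k_m}$ leaves a vector of norm at least $E_\infty/2$. These remainders are uniformly null and are dominated by $\BB$.
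\end{remark}

\subsection{The case when the basic sequence is complemented}
A complemented subsymmetric sequence can be recovered from any part of its terms on which the biorthogonal functionals put a fixed amount of mass. Arguments in this spirit go back to Casazza and Lin \cite{CL}; see also \cite{AAW}. For use in Section~\ref{sec:count}, we do not assume that the ambient basis is subsymmetric.

\begin{lemma}\label{lem:local}
Let $\BB=(b_k)$ be a complemented subsymmetric basic sequence in a quasi-Banach space $\XX$ with an unconditional basis. There are a block basic sequence $(x_k)$ in the unit ball of $\XX$ and probability measures $\mu_k$ on $\NN$ with the following property. Suppose that $L\subseteq\NN$ is infinite and that the sets $A_k\subseteq\NN$ satisfy $\inf_{k\in L}\mu_k(A_k)>0$. Put $y_k=S_{A_k}x_k$. Then:
\begin{enumerate}
\item $(y_k)_{k\in L}$ is semi-normalized;
\item there are $l_1<l_2<\cdots$ in $L$ such that $(y_{l_{2k}}-y_{l_{2k-1}})_k$ is complemented and equivalent to $\BB$;
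\item if $(y_k)_{k\in L}$ is subsymmetric, it is equivalent to $\BB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a projection onto the closed span $[\BB]$, and take $(x_k)$ and $(r_k)$ from Lemma~\ref{lem:block}. Multiplying $\BB$ by a constant, we may assume that $\norm{x_k}\le1$. Let $\xi_k(x)$ be the coefficient of $b_{r_{2k}}$ in $Px$. The functionals $\xi_k$ are uniformly bounded and tend to zero pointwise, and $\xi_k(x_k)\to1$. Discarding finitely many terms, assume that $|\xi_k(x_k)|\ge1/2$. Let $\mu_k$ be the probability measure with $\mu_k(\{j\})$ proportional to $|\xi_k(e_j)x_k(j)|$.

Since the $x_k$ are disjoint, there is a change of signs $D$ on $\XX$ such that $\xi_k(De_j)x_k(j)\ge0$ for all $j$ and $k$. Then $\xi_k(Dy_k)\ge\mu_k(A_k)/2\ge\delta$ for some $\delta>0$ and all $k\in L$. This proves (a). As $D$ is an onto isometry, we may write $y_k$ for $Dy_k$ in the rest of the proof.

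Shrink $L$ so that $\lim_{k\in L}\xi_j(y_k)$ exists for every $j$. Given $\varepsilon>0$, we choose $l_1<l_2<\cdots$ in $L$ so that $z_k=y_{l_{2k}}-y_{l_{2k-1}}$ and $\zeta_k=\xi_{l_{2k}}$ satisfy
\[
|\zeta_k(z_k)|\ge\delta/2,\qquad|\zeta_j(z_k)|\le\varepsilon2^{-j-k}\quad(j\ne k).
\]
At step $k$, first take $l_{2k-1}$ so large that $|\zeta_j(y_l-y_{l'})|\le\varepsilon2^{-j-k}$ for all $j<k$ and all $l,l'\ge l_{2k-1}$ in $L$. Then take $l_{2k}$ so large that $\xi_{l_{2k}}$ is small enough on $y_{l_{2k-1}}$ and on $z_1,\dots,z_{k-1}$.

The map $T\colon[\BB]\to\XX$ given by $Tb_k=z_k$ is bounded, because $|z_k|\le|x_{l_{2k}}|+|x_{l_{2k-1}}|$ and $(x_k)$ is equivalent to $\BB$. The map
\[
Q\colon\XX\to[\BB],\qquad Qx=\sum_k\frac{\zeta_k(x)}{\zeta_k(z_k)}\,b_k,
\]
is bounded by the subsymmetry of $\BB$. The entries of the matrix of $QT-\mathrm{Id}$ are at most $2\varepsilon\delta^{-1}2^{-j-k}$ in modulus. So $QT$ is invertible if $\varepsilon$ is small, and $T$ is an isomorphism onto a complemented subspace. This proves (b). Part (c) follows, since a subsymmetric sequence $(y_k)$ is equivalent to $(y_{l_{2k}}-y_{l_{2k-1}})$.
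\end{proof}

\begin{theorem}\label{thm:compl}
A complemented subsymmetric basic sequence $\BB$ in $\SSB$ is equivalent either to the basis of $\SSB$ or to a complemented uniformly null block basic sequence.
\end{theorem}

\begin{proof}
We may assume that $\Phi(n)\to\infty$. Take $(x_k)$ and $(\mu_k)$ from Lemma~\ref{lem:local}. Suppose first that for some $t>0$ and infinitely many $k$ there is $j_k$ with $|x_k(j_k)|>t$ and $\mu_k(\{j_k\})>t$. Part (c) of the lemma, with $A_k=\{j_k\}$, shows that $\BB$ is equivalent to $(e_j)$.

Suppose that this is not the case. For each $t>0$ the sets $\{j\colon|x_k(j)|>t\}$ have uniformly bounded cardinality, so their $\mu_k$-measure tends to zero. Hence there are $t_k\to0$ such that $A_k=\{j\colon|x_k(j)|\le t_k\}$ satisfies $\mu_k(A_k)\to1$. Now apply part (b).
\end{proof}

\section{Optimality of the splitting theorem}\label{sec:opt}

\noindent Call a map $\Lambda$ from $c_{00}$ or $\ell_1$ into the positive cone of a sequence space \emph{admissible} if each of its coordinates is a lattice seminorm. The next lemma is the usual gliding hump argument for such maps (cf.\ \cite{FJ,Alt}).

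\begin{lemma}\label{lem:hump}
Let $\EE$ be a Banach space with a $1$-unconditional basis, and let $\Lambda\colon c_{00}\to\EE$ be admissible. Suppose that $(x_k)$ are successive, that $\Lambda x_k\to0$ coordinatewise, and that $\varepsilon>0$. After passing to a subsequence, there are successive $z_k\in\EE$ with $0\le z_k\le\Lambda x_k$ and
\[
\Norm{\sum a_kz_k}\le\Norm{\Lambda\Big(\sum a_kx_k\Big)}\le\Norm{\sum a_kz_k}+\varepsilon\norm{a}_\infty.
\]
\end{lemma}

\begin{proof}
Choose the subsequence and successive coordinate projections $z_k$ of $\Lambda x_k$ so that $\sum\norm{\Lambda x_k-z_k}\le\varepsilon$. Then use the coordinatewise inequalities $\max_k|a_k|\Lambda x_k\le\Lambda(\sum a_kx_k)\le\sum|a_k|\Lambda x_k$.
\end{proof}

We write $x^{[n]}$ for the sum of $n$ successive right-shifts of $x\in c_{00}$. Thus $\norm{\one_n}_{f,\eta}=\sup_r\Vert u_r^{[n]}\Vert$.

\subsection{The uniformly null summand need not be subsymmetric}

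\begin{theorem}\label{thm:exA}
There are a superreflexive Banach space $\SSB$ with a symmetric basis and a symmetric basic sequence $\BB$ in $\SSB$ with the following property. If $(v_k)$ is generated by a bounded seed, and $(y_k)$ is zero or a subsymmetric uniformly null block basic sequence, then $(v_k)\oplus(y_k)$ does not dominate $\BB$. In particular, $\BB$ is equivalent neither to a sequence generated by a seed nor to a uniformly null block basic sequence.
\end{theorem}

We use the $2$-convexified Tsirelson space $T^{(2)}$, whose norm we denote by $\norm{\cdot}_T$. The following facts can be found in \cite{CS}. Its basis is normalized and $1$-unconditional. It is $2$-convex and $4$-concave, and it contains no copy of $\ell_2$. Finally, $\norm{z_1+\dots+z_n}_T^2\ge\frac12\sum\norm{z_k}_T^2$ for successive vectors supported in $[n,\infty)$. In particular $\norm{z}_4\lesssim\norm{z}_T\le\norm{z}_2$.

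For $4/3\le p<2$ and $t>0$ consider the symmetric norm
\[
K_{p,t}(x)=\inf\{\norm{u}_p+t\norm{w}_4\colon x=u+w\}\le\min\{\norm{x}_p,t\norm{x}_4\}.
\]
From $\ell_p$ and $\ell_4$ it inherits $4$-concavity with constant $1$, and $r$-convexity with constant $2$ for $1\le r\le p$. H\"older's inequality gives $K_{p,m}(\one_m)=m^{1/p}$ for $m\in\NN$.

\begin{proof}[Proof of Theorem~\ref{thm:exA}]
\emph{Step 1: the scales.} Let $\varphi(n)=n^{1/2}(1+\log n)$ and $m_0=1$. Recursively, put $c_i=4^{-i}/m_{i-1}$, choose $p_i\in[4/3,2)$ with $m_{i-1}^{1/p_i-1/2}\le2$, and choose a power $m_i$ of $16$ with
\[
m_i\ge m_{i-1}^4,\qquad c_im_i^{1/p_i}\ge2^i\varphi(m_i).
\]
Put $M_i=c_iK_{p_i,m_i}$ and $g_i=\one_{m_i}/M_i(\one_{m_i})$, so that $\norm{g_i}_\infty\le2^{-i}/\varphi(m_i)$. Using $M_l\le c_lm_l\norm{\cdot}_4$ for $l<i$, and $M_l\le c_l\norm{\cdot}_1$ for $l>i$, we get
\begin{equation}\label{eq:g}
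M_i(g_i)=1,\qquad M_l(g_i)\le2^{-i-l}\quad(l\ne i).
\end{equation}
If $n=m_i$ and $z_1,\dots,z_n$ are disjoint, then
\begin{equation}\label{eq:key}
M_l\Big(\sum_{k=1}^nz_k\Big)\le
\begin{cases}
4\big(\sum_kM_l(z_k)^2\big)^{1/2}&\text{if }l>i,\\
2^{-l}n^{1/2}\max_k\norm{z_k}_4&\text{if }l<i.
\end{cases}
\end{equation}
The first line follows from $p_l$-convexity, H\"older's inequality and $n^{1/p_l-1/2}\le2$. The second follows from $M_l\le c_lm_l\norm{\cdot}_4$ and $m_l\le n^{1/4}$.

\emph{Step 2: the outer space.} Let $\YY$ be the completion of $c_{00}$ under
\[
\norm{z}_\YY=\norm{z}_T+R(z),\qquad R(z)=\Big(\sum_{l\text{ odd}}M_l(z)^4\Big)^{1/4}.
\]
This lattice is $4/3$-convex and $4$-concave, and $\norm{z}_\YY\le2\norm{z}_1$. By Lemma~\ref{lem:hump}:
\begin{itemize}
\item[$(*)$] every bounded sequence $(z_k)$ of successive vectors in $\YY$ with $\norm{z_k}_4\to0$ has a subsequence for which $R(\sum a_kz_k)\lesssim\norm{a}_4$.
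\end{itemize}
We claim that every subsymmetric block basic sequence $(z_k)$ in $\YY$ is equivalent to the unit vector basis of $\ell_4$. It dominates that basis, by concavity. If $\liminf\norm{z_k}_T=0$, pass to a subsequence with $\sum\norm{z_k}_T<\infty$. Then $(*)$ gives the reverse domination.

Suppose instead that $\inf\norm{z_k}_T>0$. Then $\norm{\sum_{k\le n}a_kz_{k+n}}_T\gtrsim(\sum_{k\le n}a_k^2)^{1/2}$ uniformly in $n$. By subsymmetry, $(z_k)$ dominates the basis of $\ell_2$. Take successive sets $F_r$ with $|F_r|=m_{2r}$ and put $w_r=|F_r|^{-1/2}\sum_{k\in F_r}z_k$. The sequence $(w_r)$ also dominates the basis of $\ell_2$, and $\norm{w_r}_4\to0$. It is bounded in $\YY$, by \eqref{eq:key} with $i=2r$ and the $2$-convexity of $\ell_4$ and $T^{(2)}$. So $(*)$ gives, along a subsequence,
\[
\norm{a}_2\lesssim\Norm{\sum a_rw_r}_T+\norm{a}_4.
\]
This is impossible if $\liminf\norm{w_r}_T=0$. If $\inf\norm{w_r}_T>0$, then the last term is absorbed by the preceding one, by concavity, and $(w_r)$ spans $\ell_2$ in $T^{(2)}$. This is also impossible, and the claim is proved.

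\emph{Step 3: the space $\SSB$.} For $l\in\mathbb Z$ put $W_l=2^{-l}K_{4/3,4^l}$, and let
\[
W(x)=\Big(\sum_{l\ge0}(1+l)^4W_l(x)^4\Big)^{1/4}.
\]
H\"older's inequality on a set of cardinality $16^l$ gives $4^lx^*_{16^l}\le W_l(x)$. Hence
\[
\norm{x}_2^2\le16\sum_{l\ge0}W_l(x)^2\lesssim W(x)^2.
\]
If $n=16^r$, then $W_l(x^{[n]})\le4^rW_{l-r}(x)$. For $l\ge r$ use $1+l\le(1+r)(1+l-r)$, and for $l<r$ use $W_{l-r}(x)\le2^{l-r}\norm{x}_4$. We obtain
\begin{equation}\label{eq:dil}
W(x^{[n]})\lesssim\varphi(n)W(x),\qquad n=16^r.
\end{equation}
Let $\SSB$ be the completion of $c_{00}$ under the symmetric norm
\[
\norm{x}_\SSB=W(x)+\norm{(M_{2j}(x))_{j=1}^\infty}_\YY.
\]
It is $4/3$-convex and $4$-concave, hence superreflexive \cite[Vol.~II, Theorem 1.f.1]{LT}. By \eqref{eq:key} and \eqref{eq:dil}, $\Vert x^{[m_i]}\Vert_\SSB\lesssim\varphi(m_i)\norm{x}_\SSB$ for odd $i$. So every bounded seed satisfies
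\begin{equation}\label{eq:small}
\norm{\one_{m_i}}_{f,\eta}\lesssim\varphi(m_i),\qquad i\text{ odd}.
\end{equation}

Next let $(y_k)$ be a subsymmetric uniformly null block basic sequence in $\SSB$. It is bounded in $\ell_2$, so $\norm{y_k}_4\to0$. Therefore $W_l(y_k)\to0$ and $M_l(y_k)\to0$ for each $l$. Apply Lemma~\ref{lem:hump} with $\EE=\ell_4\oplus_1\YY$. Together with the concavity of $\SSB$, it gives a subsequence and bounded successive $z_k\in\YY$ such that
\[
\Norm{\sum a_ky_k}_\SSB\approx\norm{a}_4+\Norm{\sum a_kz_k}_\YY.
\]
If $\liminf\norm{z_k}_\YY=0$, then $(y_k)$ is equivalent to the basis of $\ell_4$. Otherwise $(y_k)$ is equivalent to a tail of $(z_k)$, and Step 2 gives the same conclusion. In view of \eqref{eq:seedupper} and \eqref{eq:small}, for every $(v_k)\oplus(y_k)$ as in the statement and odd $i$, the sum of the first $m_i$ terms has norm $O(\varphi(m_i))$.

\emph{Step 4: the sequence $\BB$.} Let $w_j$ be a right-shift of $g_{2j}$, chosen so that $e_{r_1},w_1,e_{r_2},w_2,\dots$ are successive for suitable $r_j$. By \eqref{eq:dil}, $W(w_j)\lesssim4^{-j}$. By \eqref{eq:g}, the sequence $(M_{2l}(\sum a_jw_j))_l$ lies between $|a|$ and $|a|+\rho$ for some $\rho$ with $\norm{\rho}_1\le\norm{a}_\infty$. Hence $\norm{\sum a_jw_j}_\SSB\approx\norm{a}_\YY$. Put $b_j=e_{r_j}+w_j$. Since $\norm{a}_T\le\norm{a}_2\lesssim\norm{a}_\SSB$,
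\[
\Norm{\sum a_jb_j}_\SSB\approx\norm{a}_\SSB+\norm{a}_\YY\approx\norm{a}_\SSB+R(a).
\]
So $\BB=(b_j)$ is symmetric. For odd $i$, the sum of its first $m_i$ terms has norm $\gtrsim M_i(\one_{m_i})\ge2^i\varphi(m_i)$. Comparison with Step 3 finishes the proof. For the last assertion of the theorem, note that a seed which generates a bounded sequence is bounded.
\end{proof}

\subsection{The seed need not be convergent}

\begin{theorem}\label{thm:exB}
There are a Banach space with a symmetric basis and a symmetric basic sequence in it which is not equivalent to any $(v_k)\oplus(y_k)$ with $(v_k)$ generated by a convergent seed and $(y_k)$ successive and uniformly null.
\end{theorem}

\begin{proof}
Let $m_0=1$. We recursively define numbers $c_i>0$, integers $n_i$, $l_i$, $m_i=n_il_i$, and vectors $h_i=c_i^{-1}l_i^{-1/i}\one_{l_i}$. First choose $c_i\le2^{-i}$ with $c_i\sum_{r<i}\norm{h_r}_1\le1$. Then choose $n_i$ with $n_i^{1/i}\ge i\,m_{i-1}$. Finally choose $l_i$ with $m_{i-1}\norm{h_i}_\infty\le2^{-i}$. Put
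\[
M_i(x)=c_i\Big(\sum_{j\le m_i}(x_j^*)^i\Big)^{1/i},\qquad\norm{x}=\max\Big\{\norm{x}_\infty,\sup_iM_i(x)\Big\},
\]
and let $\SSB$ be the completion of $c_{00}$ under this norm. Note that $M_i(x)\le\min\{c_i\norm{x}_1,m_i\norm{x}_\infty\}$. Also, $M_i$ satisfies an upper $i$-estimate with constant one on disjoint vectors.

Let $H_k$ be the concatenation of $h_1,\dots,h_k$. Since $M_i(h_i)=1$, our choices give $1\le\norm{H_k}\le3$. Let $(b_k)$ be successive right-shifts of the vectors $H_k$. Consider the symmetric norm $\norm{a}'=\sup_n\Vert\sum_ka_kH_n^{(k)}\Vert$, where the $H_n^{(k)}$ are successive right-shifts of $H_n$. Clearly $\norm{a}_\infty\le\norm{\sum a_kb_k}\le\norm{a}'$.

To reverse the last inequality, fix $i$ and $n$ and split $\sum_ka_kH_n^{(k)}$ into three parts.
\begin{itemize}
\item The terms with $k\le i$ have $M_i$-norm at most $3i^{1/i}\norm{a}_\infty\le6\norm{a}_\infty$.
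\item The copies of $h_r$ with $r\le i<k$ form a rearrangement of a piece of $\sum a_kb_k$.
\item The remaining coefficients are at most $\norm{a}_\infty/m_i$ in modulus, so they have $M_i$-norm at most $\norm{a}_\infty$.
\end{itemize}
Hence $\norm{a}'\le8\norm{\sum a_kb_k}$. So $(b_k)$ is symmetric, and
\begin{equation}\label{eq:big}
8\Norm{\sum_{k\le n_i}b_k}\ge M_i\big(h_i^{[n_i]}\big)=n_i^{1/i}.
\end{equation}

On the other hand, every $x\in c_{00}$ satisfies
\[
\Vert x^{[n_i]}\Vert\le m_{i-1}\norm{x}_\infty+n_i^{1/i}\sup_{s\ge i}M_s(x).
\]
For a bounded seed and all $m$ and $n$ we have $\sup_{s\ge i}M_s(u_n)\le2^{-i}\norm{u_m}_1+E_m$. Thus $\norm{\one_{n_i}}_{f,\eta}=o(n_i^{1/i})$ if the seed is convergent.

Suppose that $(b_k)$ is equivalent to $(v_k)\oplus(y_k)$ as in the statement. By Lemma~\ref{lem:hump} with $\EE=c_0$, a subsequence of $(y_k)$ is dominated by the basis of $c_0$. Passing to this subsequence and using \eqref{eq:seedupper}, we get $\Vert\sum_{k\le n_i}b_k\Vert=o(n_i^{1/i})$. This contradicts \eqref{eq:big}.
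\end{proof}

\section{Symmetric and subsymmetric bases of uniformly convex spaces}\label{sec:count}

\noindent We identify subsets of $\NN$ with points of the compact space $\{0,1\}^\NN$.

\begin{theorem}\label{thm:real}
Let $\KK$ be a compact family of subsets of $\NN$ with at least one infinite member, and let $J\subseteq\NN$. There is a uniformly convex Banach space $\XX$ with subsymmetric bases $\BB_\alpha$, indexed by the infinite sets $\alpha\in\KK$, such that:
\begin{enumerate}
\item Every subsymmetric basis of $\XX$ is equivalent to some $\BB_\alpha$. Every complemented subsymmetric basic sequence in $\XX$ is equivalent to some $\BB_\alpha$ or to the unit vector basis of $\ell_2$.
\item $\BB_\beta$ dominates $\BB_\alpha$ if and only if $\alpha\setminus\beta$ is finite.
\item $\BB_\alpha$ is symmetric if and only if $\alpha\cap J$ is finite.
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

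\subsection{The construction}
The basic ingredient is a norm that detects the order of a staircase, as Garling norms do. We interpolate it with $\ell_2$ by means of Calder\'on's product \cite{Cal}.

\begin{lemma}\label{lem:brick}
Given $\varepsilon>0$, there are a $1$-subsymmetric lattice norm $N$ on $\ell_1$, a constant $C$, and $v\in c_{00}$ such that:
\begin{enumerate}
\item $N$ is $4/3$-convex and $4$-concave with constants one;
\item $N(x)\le\varepsilon\norm{x}_1$ and $N(x)\le C(\norm{x}_\infty\norm{x}_2)^{1/2}$;
\item $N(v)=1$ and $\norm{v}_2\le\varepsilon$;
\item at our choice, either $N$ is symmetric, or $N(v')\le\varepsilon$ for some rearrangement $v'$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $n$ and put $R=2n+1$. Let $\psi$ be supported on $n$ consecutive intervals, the $r$th of which has length $R^{2r}$ and carries the value $R^{-r}$. Then $\norm{\psi}_2^2=n$. For $x\in c_{00}$ put
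\[
M(x)=\max\Big\{\sum_{s=1}^t\psi_{j_s}|x_{k_s}|\colon t\in\NN,\ j_1<\dots<j_t,\ k_1<\dots<k_t\Big\}.
\]
In the symmetric case we only require the $k_s$ to be distinct. Either way,
\[
\sum_j\psi_j|x_j|\le M(x)\le\min\{R^{-1}\norm{x}_1,\ n^{1/2}\norm{x}_2,\ \norm{\psi}_1\norm{x}_\infty\}.
\]
Let $\psi'$ be $\psi$ with its intervals in reverse order, and consider a sum defining $M(\psi')$. The terms that pair the $r$th interval of $\psi$ with the copy of the $r'$th interval in $\psi'$ contribute at most $R^{-|r-r'|}$. In the non-symmetric case, terms with $r=r'$ occur for at most one $r$. So in that case $M(\psi')\le1+2n/(R-1)=2$.

Define
\[
N(x)=\inf\{(M(g)\norm{h}_2)^{1/2}\colon g,h\ge0\text{ in }c_{00},\ x^2\le gh\}.
\]
Suppose that $x_k^2\le g_kh_k$. By H\"older's inequality,
\begin{align*}
\Big(\sum|x_k|\Big)^2&\le\Big(\sum g_k\Big)\Big(\sum h_k\Big),\\
\Big(\sum|x_k|^{4/3}\Big)^{3/2}&\le\Big(\sum g_k\Big)\Big(\sum h_k^2\Big)^{1/2}.
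\end{align*}
Scaling so that $M(g_k)=\norm{h_k}_2$, the first inequality gives the triangle inequality for $N$. Scaling so that $M(g_k)=\norm{h_k}_2^2$, the second gives $4/3$-convexity.

For concavity, let $y=(\sum x_k^4)^{1/4}$ and write $|x_k|=\theta_ky$, where $\sum\theta_k^4\le1$ coordinatewise. If $y^2\le gh$, then
\[
\sum N(x_k)^4\le M(g)^2\sum\norm{\theta_k^2h}_2^2\le M(g)^2\norm{h}_2^2.
\]
This proves (a). Taking $g=h=|x|$ gives $N(x)\le(M(x)\norm{x}_2)^{1/2}$. Hence (b) holds for large $n$, and $N$ extends to $\ell_1$. We also get $N(\psi)\le n^{3/4}$ and, in the non-symmetric case, $N(\psi')\le2^{1/2}n^{1/4}$. If $\psi^2\le gh$, then
\[
n\le\sum_j(\psi_jg_j)^{1/2}(\psi_jh_j)^{1/2}\le n^{1/4}(M(g)\norm{h}_2)^{1/2}.
\]
Thus $N(\psi)=n^{3/4}$, and $v=n^{-3/4}\psi$ satisfies (c) and (d) for large $n$.
\end{proof}

Partition $\NN$ into consecutive intervals $G_1,G_2,\dots$ with $|G_m|=m$. Define $m(i)$ by $i\in G_{m(i)}$, so that $m(i)\le i$. Take a dense sequence $(\kappa_r)$ in $\KK$, repetitions allowed. Let $\tau\colon\NN\to\KK$ take the values $\kappa_1,\dots,\kappa_m$ on $G_m$. Then:
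\begin{itemize}
\item[$(\dagger)$] for every infinite $\alpha\subseteq\NN$ and every $\beta\in\KK$, there are $i_1<i_2<\cdots$ with $m(i_k)\in\alpha$ and $\tau(i_k)\to\beta$.
\end{itemize}

Put $\delta_0=1$. We recursively choose $\varepsilon_i$, $N_i$, $C_i$, $v_i$ and $\delta_i$. First take $0<\varepsilon_i\le4^{-i}$ such that
\[
\varepsilon_i\max\{C_l,\norm{v_l}_1,\delta_l^{-1}\}\le4^{-i}\qquad(l<i).
\]
Then obtain $N_i$, $C_i$ and $v_i$ from Lemma~\ref{lem:brick} with $\varepsilon=\varepsilon_i$, using the symmetric option if and only if $m(i)\notin J$. Finally take $0<\delta_i<\delta_{i-1}/2$ with $C_l\delta_i^{1/2}\le4^{-i-1}$ for all $l\le i$.

Say that $y$ \emph{lives at scale $i$} if it is a rearrangement of $v_i$, or if $\norm{y}_2\le1$ and $\delta_i<|y_j|\le\delta_{i-1}$ for all $j\in\supp y$. In the latter case $\norm{y}_1\le\delta_i^{-1}$. Use the first inequality of Lemma~\ref{lem:brick}(b) for $l>i$ and the second for $l<i$. We obtain
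\begin{equation}\label{eq:scale}
N_l(y)\le2^{-i-l}\quad\text{if $y$ lives at scale $i$ and $l\ne i$.}
\end{equation}

Let $P_i=\{j\colon m(i)\in\tau(j)\}$. For $x\in\ell_1$ and $\alpha\subseteq\NN$ define
\[
\Theta x=\big(N_i(S_{P_i}x)\big)_{i=1}^\infty,\qquad\Theta_\alpha x=\big(\chi_\alpha(m(i))N_i(x)\big)_{i=1}^\infty.
\]
These maps are admissible, and both $\Theta x$ and $\Theta_\alpha x$ have $\ell_1$-norm at most $\norm{x}_1/3$. Compositions of admissible maps are admissible. So, with $\Theta^0x=|x|$, the formulas
\[
\norm{x}_\YY=\Big(\sum_{d=0}^\infty\Vert\Theta^dx\Vert_2^2\Big)^{1/2},\qquad\norm{x}_\alpha=\big(\norm{x}_2^2+\norm{\Theta_\alpha x}_\YY^2\big)^{1/2}
\]
define lattice norms lying between $\norm{\cdot}_2$ and $2\norm{\cdot}_1$. Note that
\begin{equation}\label{eq:rec}
\norm{x}_\YY^2=\norm{x}_2^2+\norm{\Theta x}_\YY^2.
\end{equation}
From now on, $\YY$ and $\XX_\alpha$ denote the completions of $c_{00}$ under these norms. Let $\BB_\alpha$ be the unit vector basis of $\XX_\alpha$. It is $1$-subsymmetric.

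By Lemma~\ref{lem:brick}(a) and monotonicity, every coordinate of $\Theta^d\Theta_\alpha$ is a $4/3$-convex and $4$-concave seminorm with constants one. The norm of $\XX_\alpha$ is the $\ell_2$-sum of these seminorms and $\norm{\cdot}_2$, so it has the same properties. Therefore $\XX_\alpha$ is uniformly convex \cite[Vol.~II, Theorem 1.f.1]{LT}.

\begin{lemma}\label{lem:order}
$\BB_\beta$ dominates $\BB_\alpha$ if and only if $\alpha\setminus\beta$ is finite. The basis $\BB_\alpha$ is symmetric if and only if $\alpha\cap J$ is finite.
\end{lemma}

\begin{proof}
Each $N_i$ is dominated by $\norm{\cdot}_2$. So changing finitely many elements of $\alpha$ yields an equivalent norm, and both ``if'' parts follow.

If $m(i)\in\alpha$, then $\norm{v_i}_\alpha\ge N_i(v_i)=1$. If $m(i)\notin\beta$, then \eqref{eq:scale} gives $\norm{v_i}_\beta\le\varepsilon_i+2^{1-i}$. If $m(i)\in J$, then $\norm{v_i'}_\alpha\le3\varepsilon_i+2^{1-i}$ for a rearrangement $v_i'$ of $v_i$. Letting $i\to\infty$ proves both ``only if'' parts.
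\end{proof}

\subsection{The spaces $\XX_\alpha$ are isomorphic}

\begin{lemma}\label{lem:type}
If $j_1<j_2<\cdots$ and $\tau(j_k)\to\beta$, then a subsequence of $(e_{j_k})$ in $\YY$ is equivalent to $\BB_\beta$.
\end{lemma}

\begin{proof}
Pass to a subsequence such that $\tau(j_k)$ and $\beta$ agree on $\{1,\dots,k\}$. For $k\ge i$ we then have $j_k\in P_i$ if and only if $m(i)\in\beta$. So, for $x=\sum a_ke_{j_k}$,
\[
|(\Theta x)_i-(\Theta_\beta a)_i|\le i\,4^{-i}\norm{a}_\infty.
\]
Hence $\norm{\Theta x-\Theta_\beta a}_\YY\le\norm{a}_\infty$. Now \eqref{eq:rec} gives $\norm{x}_\YY\approx\norm{a}_\beta$.
\end{proof}

\begin{proposition}\label{prop:iso}
If $\alpha,\beta\in\KK$ are infinite, then $\XX_\alpha$ and $\XX_\beta$ are isomorphic to each other and to a complemented subspace of $\YY$.
\end{proposition}

\begin{proof}
By $(\dagger)$ and Lemma~\ref{lem:type}, there are $i_1<i_2<\cdots$ with $m(i_k)\in\alpha$ and $\norm{\sum a_ke_{i_k}}_\YY\approx\norm{a}_\beta$. In particular, $\XX_\beta$ is isomorphic to a complemented subspace of $\YY$.

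Let $(w_k)$ be successive right-shifts of the vectors $v_{i_k}$, and put $Ta=\sum a_kw_k$. Then $\norm{Ta}_2\le\norm{a}_2$. By \eqref{eq:scale},
\[
\Theta_\alpha(Ta)\le\sum|a_k|e_{i_k}+\rho,\qquad\text{where }\norm{\rho}_1\le\norm{a}_\infty.
\]
So $T\colon\XX_\beta\to\XX_\alpha$ is bounded. Choose functionals $\phi_k$ supported on $\supp w_k$ with $\phi_k(w_k)=1$ and $|\phi_k|\le N_{i_k}$, and put $Qx=(\phi_k(x))_k$. For $x\in c_{00}$,
\[
\norm{Qx}_\beta\approx\Norm{\sum\phi_k(x)e_{i_k}}_\YY\le\norm{\Theta_\alpha x}_\YY\le\norm{x}_\alpha.
\]
Since $QT=\mathrm{Id}$, the space $\XX_\beta$ is isomorphic to a complemented subspace of $\XX_\alpha$. The same holds with $\alpha$ and $\beta$ interchanged. Both spaces have subsymmetric bases, so they are isomorphic to their squares. Pe{\l}czy\'nski's decomposition technique \cite[Theorem 2.2.3]{AK} completes the proof.
\end{proof}

\subsection{Complemented subsymmetric basic sequences}
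We now iterate the argument of Theorem~\ref{thm:compl} along the powers of $\Theta$. By a \emph{system} we mean a family $(x_k,\mu_k)_{k\in L}$, where $L\subseteq\NN$ is infinite, the $x_k$ are successive vectors in the unit ball of $\YY$, and the $\mu_k$ are positive measures on $\NN$ of mass at most one.

A system is \emph{captured} if there are an infinite set $L'\subseteq L$ and sets $A_k$ such that $\inf_{k\in L'}\mu_k(A_k)>0$ and $(S_{A_k}x_k)_{k\in L'}$ is equivalent to $\BB_\beta$ for some $\beta\in\KK$. A system that is not captured remains so if we shrink $L$. It also remains so if we replace $x_k$ by $S_{A_k}x_k$, provided that $\mu_k(\NN\setminus A_k)\to0$.

\begin{lemma}\label{lem:depth}
Suppose that $(x_k,\mu_k)_{k\in L}$ is not captured, and let $d\ge0$. There are an infinite set $L'\subseteq L$ and sets $A_k$ such that, along $L'$,
\[
\mu_k(\NN\setminus A_k)\to0\quad\text{and}\quad\Vert\Theta^d(S_{A_k}x_k)\Vert_\infty\to0.
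\]
\end{lemma}

\begin{proof}
We use induction on $d$, for all systems at once. Let $d=0$. Suppose that for some $t>0$ and infinitely many $k$ there is $j_k$ with $|x_k(j_k)|>t$ and $\mu_k(\{j_k\})>t$. By compactness, $\tau(j_k)$ converges in $\KK$ along a subsequence. Lemma~\ref{lem:type} then shows that the system is captured, contrary to our assumption.

As $\norm{x_k}_2\le1$, the set $\{j\colon|x_k(j)|>t\}$ has at most $t^{-2}$ elements. It follows that its $\mu_k$-measure tends to zero for each $t>0$. So we may take $A_k=\{j\colon|x_k(j)|\le t_k\}$, with $t_k\to0$ slowly enough.

Assume that the lemma holds for $d$. By the case $d=0$ and the remarks before the lemma, we may suppose that $\norm{x_k}_\infty\to0$. The sets
\[
D_{k,i}=\{j\colon\delta_i<|x_k(j)|\le\delta_{i-1}\},\qquad i\in\NN,
\]
partition $\supp x_k$. The sets $I_k=\{i\colon D_{k,i}\ne\emptyset\}$ are finite, and $\inf I_k\to\infty$. After shrinking $L$ they are successive. For $F\subseteq\NN$ write $D_k(F)=\bigcup_{i\in F}D_{k,i}$, and define
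\[
z_k=\sum_{i\in I_k}N_i(S_{P_i\cap D_{k,i}}x_k)\,e_i,\qquad\nu_k(F)=\mu_k(D_k(F)).
\]
Since $0\le z_k\le\Theta x_k$, equation \eqref{eq:rec} shows that $(z_k,\nu_k)_{k\in L}$ is a system.

Put $\rho_k=\sum_{i\in I_k}\sum_{l=1}^\infty2^{-i-l}e_l$, so that $\sum_k\norm{\rho_k}_1\le1$. Every coordinate projection of $S_{D_{k,i}}x_k$ lives at scale $i$. Hence \eqref{eq:scale} yields
\begin{equation}\label{eq:transfer}
S_Fz_k\le\Theta(S_{D_k(F)}x_k)\le S_Fz_k+\rho_k\qquad(F\subseteq\NN).
\end{equation}
Given any sets $F_k$, put $y_k=S_{D_k(F_k)}x_k$. From \eqref{eq:rec} and \eqref{eq:transfer},
\[
\Norm{\sum a_kS_{F_k}z_k}_\YY\le\Norm{\sum a_ky_k}_\YY\le\Norm{\sum a_kS_{F_k}z_k}_\YY+3\norm{a}_2.
\]
Every $\BB_\beta$ dominates the basis of $\ell_2$. So if $(z_k,\nu_k)$ were captured by means of sets $F_k$, then $(x_k,\mu_k)$ would be captured by means of the sets $D_k(F_k)$. Therefore $(z_k,\nu_k)$ is not captured.

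The induction hypothesis now gives $L'$ and sets $F_k$ such that $\nu_k(\NN\setminus F_k)\to0$ and $\Vert\Theta^d(S_{F_k}z_k)\Vert_\infty\to0$ along $L'$. Let $A_k=\NN\setminus D_k(\NN\setminus F_k)$. Then $\mu_k(\NN\setminus A_k)\to0$ and $S_{A_k}x_k=S_{D_k(F_k)}x_k$. By \eqref{eq:transfer},
\[
\Vert\Theta^{d+1}(S_{A_k}x_k)\Vert_\infty\le\Vert\Theta^d(S_{F_k}z_k)\Vert_\infty+\norm{\rho_k}_1\to0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:class}
Every complemented subsymmetric basic sequence $\BB$ in $\YY$ is equivalent to $\BB_\beta$ for some $\beta\in\KK$, or to the unit vector basis of $\ell_2$.
\end{proposition}

\begin{proof}
Let $(x_k,\mu_k)$ be the system provided by Lemma~\ref{lem:local}. If it is captured, part (c) of that lemma shows that $\BB$ is equivalent to some $\BB_\beta$.

Otherwise, apply Lemma~\ref{lem:depth} for $d=0,1,2,\dots$ in turn. We get infinite sets $L_0\supseteq L_1\supseteq\cdots$ and sets $A_k^d$, $k\in L_d$. Choose an increasing sequence $k_n\in L_n$ such that, for all $d\le n$,
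\[
\mu_{k_n}(\NN\setminus A^d_{k_n})\le2^{-d-2},\qquad\Vert\Theta^d(S_{A^d_{k_n}}x_{k_n})\Vert_\infty\le1/n.
\]
Let $A_{k_n}=\bigcap_{d\le n}A^d_{k_n}$ and $y_n=S_{A_{k_n}}x_{k_n}$. Then $\mu_{k_n}(A_{k_n})\ge1/2$, so $(y_n)$ is semi-normalized by Lemma~\ref{lem:local}(a).

The map $\Lambda x=(\Theta^dx)_{d\ge0}$ is admissible, takes values in $\ell_2((\NN\cup\{0\})\times\NN)$, and satisfies $\norm{\Lambda x}_2=\norm{x}_\YY$. Moreover $\Lambda y_n\to0$ coordinatewise. By Lemma~\ref{lem:hump} with small $\varepsilon$, a subsequence of $(y_n)$ is equivalent to the basis of $\ell_2$. By Lemma~\ref{lem:local}(c), so is $\BB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Fix an infinite $\alpha_0\in\KK$ and put $\XX=\XX_{\alpha_0}$. By Proposition~\ref{prop:iso}, each $\BB_\alpha$ with $\alpha\in\KK$ infinite can be regarded as a basis of $\XX$. Parts (b) and (c) are Lemma~\ref{lem:order}.

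Since $\XX_\emptyset=\ell_2$, that lemma also shows that $\BB_\beta$ is equivalent to the basis of $\ell_2$ exactly when $\beta$ is finite. The second assertion in (a) now follows from Propositions~\ref{prop:iso} and \ref{prop:class}. All semi-normalized unconditional bases of $\ell_2$ are equivalent, so $\XX$ is not isomorphic to $\ell_2$. This gives the first assertion.
\end{proof}

\subsection{The number of subsymmetric bases}
Bases are counted up to equivalence.

\begin{corollary}\label{cor:count}
For cardinals $\kappa$ and $\lambda$, the following are equivalent.
\begin{enumerate}
\item Some Banach space has exactly $\kappa$ symmetric bases and exactly $\lambda$ subsymmetric bases that are not symmetric.
\item Some uniformly convex Banach space has this property.
\item $\kappa,\lambda\in\{0,1,2,\dots,\aleph_0,2^{\aleph_0}\}$.
\end{enumerate}
Moreover, every nonempty countable partially ordered set is isomorphic to the set of subsymmetric bases of some uniformly convex space, ordered by domination.
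\end{corollary}

\begin{proof}
It is clear that (b) implies (a). Assume (a). We may suppose that the space $\XX$ is separable. The symmetric bases and the subsymmetric bases form Borel subsets of $\XX^\NN$, and equivalence of sequences is an $F_\sigma$ relation. By Silver's theorem \cite{Silver}, a Borel equivalence relation on a standard Borel space has countably many or continuum many classes. This gives (c).

Assume (c). If $\kappa=\lambda=0$, take $L_4[0,1]$, which has no subsymmetric basis \cite{KP}. Otherwise, for an infinite set $A\subseteq\NN$, let $\KK(A,\kappa)$ consist of $\emptyset$ and $\kappa$ pairwise disjoint infinite subsets of $A$ if $\kappa\le\aleph_0$. If $\kappa=2^{\aleph_0}$, let it consist of all subsets of $A$. This family is compact, and its infinite members form exactly $\kappa$ classes modulo finite sets. To obtain (b), apply Theorem~\ref{thm:real} with $J$ the set of odd numbers and $\KK=\KK(\NN\setminus J,\kappa)\cup\KK(J,\lambda)$.

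Finally, let $\{t_1,t_2,\dots\}$ be a finite or infinite partially ordered set. Take pairwise disjoint infinite sets $A_r\subseteq\NN$ and put $\alpha_n=\bigcup_{t_r\le t_n}A_r\setminus\{1,\dots,n\}$. Then $\alpha_n\setminus\alpha_s$ is finite if and only if $t_n\le t_s$. The family $\{\emptyset,\alpha_1,\alpha_2,\dots\}$ is compact, so Theorem~\ref{thm:real} applies.
\end{proof}

The cases $(\kappa,\lambda)=(1,1)$ and $(\kappa,\lambda)=(0,2)$ answer both versions of Problem~\ref{prob:2} in the affirmative.

\end{document}
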